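# The linear stability diagram of the $(1+n)$-gon elliptic relative equilibrium for every $n\ge 7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge7$ and every eccentricity $e\in(0,1)$, we determine the central masses for which the $(1+n)$-gon elliptic relative equilibrium is linearly stable. They form a half-line from which each Fourier mode removes at most one interval. The mass above which stability always holds is analytic and strictly increasing in $e$, and we give explicit upper and lower bounds for it.

**AMS Subject Classification:** 37J25, 70F10, 34L15

**Key Words:** linear stability, elliptic relative equilibrium, Maxwell ring, Morse index

## 1 Introduction

Point masses $m_i$ at positions $q_i\in\mathbb R^2$ move according to
$$m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U=\sum_{i<j}\frac{m_im_j}{\|q_i-q_j\|}.$$
A configuration is central if $\partial U/\partial q_i=-\lambda m_iq_i$ for all $i$. For each $e\in[0,1)$ it generates a homographic motion along Kepler ellipses of eccentricity $e$, called an elliptic relative equilibrium (ERE). Meyer and Schmidt [8] split the translations and the Kepler motion off the linearized system, leaving its essential part. The ERE is *linearly stable* if the monodromy matrix of this part is diagonalizable with spectrum in the unit circle $\mathbb U$.

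The $(1+n)$-gon consists of $n$ unit masses at the vertices of a regular polygon and a mass $m>0$ at its center. The case $e=0$ goes back to Maxwell [7]. Moeckel [9] showed that a large central mass gives stability exactly when $n\ge7$, and Roberts [11] found the threshold.

For $e>0$, Hu, Long and Ou [1] proved stability for $n\ge8$ and $m$ large. Ou and Sun [10] added $n=7$, and Hu, Ou and Sun [3] gave explicit sufficient conditions for $n\ge9$. The closest work is that of Hu and Wu [6]. For $n\ge8$ they prove three things:

- the highest mode determines the unbounded interval of stable masses;
- bounded stable intervals, or *windows*, occur for small $e$;
- no window occurs for $e\ge0.98/n$ (this uses interval arithmetic).

They also obtain the whole stability diagram when $n$ is sufficiently large. Here we describe the stable set for every $n\ge7$.

Put $h=[n/2]$ and
$$c_l=\sum_{j=1}^{n-1}\frac{\sin^2(\pi jl/n)}{8\sin^3(\pi j/n)},\qquad Q_l=c_l-c_1 .$$
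The essential monodromy reduces to complex $4\times4$ matrices $M_1,\dots,M_h$. For $2\le l\le h$ and $\omega\in\mathbb U\setminus\{1\}$, exactly two masses $\mu_l^-(\omega,e)<\mu_l^+(\omega,e)$ in $(2Q_l,\infty)$ make $\omega$ an eigenvalue of $M_l$. Both tend to $\infty$ as $\omega\to1$ (see [6], or Lemma 3.2 below). Let
$$m_l^+(e)=\min_\omega\mu_l^+(\omega,e).$$

**Theorem 1.1.** *Let $n\ge7$ and $0<e<1$.*

i) *For $2\le l\le h$, the function $\mu_l^-(\cdot,e)$ has at most one local maximum, and none if $e\ge2/5$.*

ii) *If it has one, let $m_l^-$ be its value and let $m_l^0$ be the larger of the two local minimum values. Otherwise put $m_l^0=m_l^-=2Q_l$. The $(1+n)$-gon ERE is linearly stable if and only if*
$$m>\max_{2\le l\le h}m_l^0\qquad\text{and}\qquad m\notin\bigcup_{l=2}^h\,[m_l^-,m_l^+].\tag{1.1}$$

iii) *We have $m_l^-<m_l^+$ and $m_2^+<\dots<m_h^+$.*

Thus the stable masses consist of $(m_h^+,\infty)$ and at most $h-1$ windows. The next theorem describes the upper edges over the whole range of $e$.

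**Theorem 1.2.** *For $n\ge7$ and $2\le l\le h$, the function $m_l^+$ is real analytic on $(0,1)$, and $dm_l^+/de>0$. With*
$$\Lambda_l(e)=48c_l+(10+2e^2)(c_{l+1}+c_{l-1}-2c_1),$$
*we have*
$$\tfrac23\Lambda_l(e)\le\big(m_l^+(e)+2c_1\big)(1-e)^2\sqrt{1-e^2}\le\Lambda_l(e)+(6+2e^2)(c_{l+1}-c_{l-1}).\tag{1.2}$$

**Corollary 1.3.** *If $n\ge7$ and $m+2c_1>\frac54\Lambda_h(0)$, there is $e_*(m)\in(0,1)$ such that the ERE with eccentricity $e\in(0,1)$ is linearly stable if and only if $e<e_*(m)$.*

**Remark 1.4.** As $n\to\infty$ and $e\to0$, the upper bound in (1.2) for $m_h^+$ is about $0.577n^3$. The exact limit is about $0.560n^3$ [6].

For $n\ge8$, the dominance of $m_h^+$ and the analyticity are proved in [6], whose bound $0.98/n$ is stronger than $2/5$ for the whole ring. For large $n$, [6] also orders the lower edges, identifies the maximum in (1.1) as $m_h^0$, and shows that each window closes at a single eccentricity. We do not extend these three facts to all $n$, and we do not treat $n\le6$.

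For a real block, such as that of the Lagrange triangle [2, 5], the spectrum is symmetric under conjugation, and this limits the number of windows. The blocks with $l<n/2$ lack this symmetry. We use instead the fact that the characteristic polynomial is an entire function of a mass parameter with real zeros, which interlace as $\omega$ varies. The monotonicity in $e$ comes from a ground state substitution in Fourier space.

Section 2 reduces the problem to one family of operators, which is studied in Section 3. Section 4 treats $m>2Q_h$ and proves Theorem 1.2. Section 5 treats $m\le2Q_h$ and completes the other proofs.

## 2 The Reduction to Complex Blocks

We begin with the polygonal sums. Let
$$\sigma_n=4c_1=\tfrac12\sum_{j=1}^{n-1}\csc\frac{\pi j}n,\qquad \kappa=\tfrac12\cot\frac{\pi}{2n}<\frac n3,\qquad \nu=c_2-\frac{n-\kappa}2 .$$

**Lemma 2.1.** *Let $n\ge7$.*

i) *$c_{n-l}=c_l$ and $0=c_0<c_1<\dots<c_h$. Also $c_{l+1}-2c_l+c_{l-1}<2c_1$ for $1\le l\le h$.*

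ii) *$4c_1=c_2+\kappa$ and $\nu>0$. Hence $c_2>n/3$, $2c_1<c_2<4c_1$ and $n<8c_1$.*

iii) *$c_3<3c_2-3c_1$ and $c_h\ge3\nu+0.32n$.*

*Proof.* The second difference of $c_l$ is $\sum_j\cos(2\pi jl/n)/(4\sin(\pi j/n))$. It equals $2c_1$ at $l=0$ and is smaller for $1\le l\le h$. One more difference gives
$$c_{l+2}-3c_{l+1}+3c_l-c_{l-1}=-\frac12\sum_{j=1}^{n-1}\sin\frac{(2l+1)\pi j}{n}=-\frac12\cot\frac{(2l+1)\pi}{2n}.\tag{2.1}$$
So the piecewise linear interpolation of $l\mapsto c_{l+1}-c_l$ is concave on $[0,h]$. It is positive at $0$ and vanishes at $(n-1)/2$ by symmetry. This proves i).

For $l=0$, (2.1) reads $c_2=4c_1-\kappa$. Thus $2\nu=2\sigma_n-\kappa-n$. For $n=7$ this is positive, since $\sigma_7>4.609$ and $\kappa<2.191$. As in [6, Lemma 2.1], convexity of $\csc\pi x$ at the points
$$\tfrac jn=\tfrac{n-j}{n}\cdot\tfrac j{n+1}+\tfrac jn\cdot\tfrac{j+1}{n+1}$$
gives $\sigma_n\le\frac{n-1}n\sigma_{n+1}$. Hence $\sigma_n/n\ge\sigma_8/8>0.7$ for $n\ge8$, and ii) follows.

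Taking $l=1$ in (2.1) gives $c_3<3c_2-3c_1$. Since $x\cot x$ decreases, the cases $l=1,2$ also give
$$c_3\ge\tfrac94c_2-\tfrac{13}{12}\kappa,\qquad c_4\ge4c_2-\tfrac{16}5\kappa .$$
Now use $c_h\ge(c_3+c_4)/2$ and $\kappa<n/3$. ∎

Let $\theta$ be the true anomaly, $p=1+e\cos\theta$, $r_e=1/p$ and $\lambda=m+2c_1$. Define $P_l,S_l$ by $P_l\pm S_l=c_{l\pm1}$, and let
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathcal N=\mathrm{diag}(1,-1),\qquad \mathcal E_l=\mathrm{diag}(P_l-3Q_l+2m,\ P_l+3Q_l-m).$$

**Theorem 2.2** ([1, Section 2 and Theorem 2.3]). *The essential part is the direct sum, over $1\le l\le h$, of the systems*
$$-\ddot\xi-2\mathbb J\dot\xi+r_e\big(I+\lambda^{-1}\mathcal U(l)\big)\xi=0 .$$
*Here $\mathbb J$ is block diagonal with blocks $J$,*
$$\mathcal U(1)=\begin{pmatrix}\frac{m+n}2I&\frac32\sqrt{m(m+n)}\,\mathcal N\\ \frac32\sqrt{m(m+n)}\,\mathcal N&(\frac m2+c_2)I\end{pmatrix},\qquad \mathcal U(l)=\begin{pmatrix}\mathcal E_l&-S_lJ\\S_lJ&\mathcal E_l\end{pmatrix}\quad(2\le l<\tfrac n2),$$
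*and $\mathcal U(n/2)=\mathcal E_{n/2}$ for even $n$.*

For $w=(x,y)\in\mathbb C^2$ put $u=(x+y)/\sqrt2$ and $v=(x-y)/\sqrt2$. Substitute $\xi=(u,iu,v,-iv)$ if $l=1$, $\xi=(x,iy,-ix,y)$ if $2\le l<n/2$, and $\xi=(x,iy)$ if $l=n/2$. The $l$-th system becomes $\mathcal A(R_l,e)w=0$, where
$$\mathcal A(R,e)=-\frac{d^2}{d\theta^2}+2iZ\frac d{d\theta}+r_eR,\qquad Z=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and $R_l$ is real symmetric. Let $M_l$ be its monodromy matrix. The complexified monodromy of the real block is $M_l\oplus\overline{M_l}$, or $M_l$ if $l=n/2$. So the ERE is linearly stable exactly when every $M_l$ is.

We describe a real symmetric $R$ by numbers $\alpha_\pm,\beta$ through
$$\langle(R-I)w,w\rangle=\alpha_+|u|^2+\alpha_-|v|^2+2\beta\,\mathrm{Re}\,u\bar v .$$
For the blocks $R_l$,
$$\lambda(\alpha_+,\alpha_-,\beta)=\begin{cases}\big(\frac{m+n}2,\ \frac m2+c_2,\ \frac32\sqrt{m(m+n)}\big),&l=1,\\[2pt] \big(\frac m2+c_{l+1},\ \frac m2+c_{l-1},\ \frac32m-3Q_l\big),&l\ge2.\end{cases}\tag{2.2}$$

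Let $R_0=\mathrm{diag}(3,0)$ be the Kepler matrix. For $l\ge2$ we have $R_l=R_0+tV$, where
$$V=\begin{pmatrix}b-3&s\\s&b\end{pmatrix},\qquad \frac32+|s|\le b\le2,\tag{2.3}$$
and
$$t=\frac{2c_l}{\lambda},\qquad b=\frac{P_l+3c_l-c_1}{2c_l},\qquad s=\frac{S_l}{2c_l}.\tag{2.4}$$
The inequalities in (2.3) follow from Lemma 2.1 i). The masses $m>2Q_l$ correspond to $0<t<1$.

## 3 The Properties of the Criteria Operator

Throughout this section $0<e<1$, $\eta=\sqrt{1-e^2}$ and $\rho=e/(1+\eta)$. The matrix $V$ is any matrix satisfying (2.3), and $\mathcal A_t=\mathcal A(R_0+tV,e)$.

### 3.1 Morse indices and the Fourier form

We impose $(w,\dot w)(2\pi)=\omega(w,\dot w)(0)$, where
$$\omega=-\mathrm e^{i\psi},\qquad|\psi|\le\pi,\qquad\delta=\psi/2\pi .$$
Write $\phi_\omega$ for the Morse index. Each form domain contains the Dirichlet domain with codimension two, so $|\phi_\omega-\phi_1|\le2$.

For the Kepler operator, [1, Lemma 3.4] states that
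$$\phi_\omega(\mathcal A_0)=2\ \text{ for }\omega\ne1;\qquad \mathcal A_0\ge0\ \text{ and }\ \dim\ker\mathcal A_0=3\ \text{ for }\omega=1.\tag{3.1}$$

**Lemma 3.1.** *For every $\omega$, $\mathcal A(I,e)\ge0$. Moreover $\mathcal A(R,e)>0$ for every $\omega$ if $\alpha_\pm>0$ and*
$$\beta^2<\alpha_+\alpha_-\qquad\text{or}\qquad\beta^2<\tfrac94\min(\alpha_+,2)\min(\alpha_-,2).$$

*Proof.* A scalar operator $-d^2/d\theta^2+F$ with a positive periodic supersolution is nonnegative for every $\omega$. On $u$ and on $v$, the operator $\mathcal A(I,e)$ is conjugate by $\mathrm e^{\pm i\theta}$ to $-d^2/d\theta^2-1+r_e$, which annihilates $p$. This gives the first assertion and the first criterion.

For $(\alpha_+,\alpha_-,\beta)=(2,2,3)$ the quadratic form is
$$\int_0^{2\pi}|\dot y-2ix|^2+|\dot x|^2+(6r_e-4)|x|^2 .$$
It is nonnegative because $(-d^2/d\theta^2+6r_e-4)p^2=2\eta^2$.

Put $\alpha'_\pm=\min(\alpha_\pm,2)$ and apply this to $(\sqrt{\alpha'_+/2}\,u,\pm\sqrt{\alpha'_-/2}\,v)$. It follows that the positive form with parameters $(\alpha_+,\alpha_-,0)$ is at least $3\sqrt{\alpha'_+\alpha'_-}\,|\mathrm{Re}\int r_eu\bar v|$. This gives the second criterion. ∎

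As in [4, 6], we pass to the eccentric anomaly $E$. With $q=1-e\cos E$ we have $dE=\eta r_e\,d\theta$ and $p=\eta^2/q$. Write $w=\sum w_k\mathrm e^{ikE}$, where $k\in\frac12+\delta+\mathbb Z$. Then
$$\mathcal Q(w):=\frac\eta{2\pi}\langle\mathcal A(R,e)w,w\rangle=\sum_k\langle(k^2-2\eta kZ+R)w_k,w_k\rangle-e\sum_kk(k+1)\,\mathrm{Re}\langle w_k,w_{k+1}\rangle.\tag{3.2}$$
The matrix of this form is real.

We will also use the weights $\rho^{2j}$, $j\ge0$, whose sum is $(1+\eta)/(2\eta)$. With respect to the normalized weights,
$$\eta(k_0+j)\ \text{ has mean }\ \eta k_0+\tfrac{1-\eta}2\ \text{ and variance }\ \tfrac{e^2}4.\tag{3.3}$$

### 3.2 The characteristic function

Let $M(t)$ be the monodromy matrix of $\mathcal A_t$, and let
$$\Omega(w,\tilde w)=\langle\dot w-iZw,\tilde w\rangle-\langle w,\dot{\tilde w}-iZ\tilde w\rangle .$$
If $\mathcal A_tw=0$ and $\mathcal A_{t_0}\tilde w=0$ with $t,t_0$ real, then
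$$\frac d{d\theta}\Omega(w,\tilde w)=(t-t_0)r_e\langle Vw,\tilde w\rangle.\tag{3.4}$$
So $M(t)$ preserves the nondegenerate form $\Omega$. Also $\det M(t)=1$. Hence, for real $t$,
$$\chi(\psi,t):=\omega^{-2}\det(M(t)-\omega)=2\cos2\psi+2\,\mathrm{Re}\big(\mathrm e^{i\psi}\,\mathrm{tr}M(t)\big)+\chi_0(t),\tag{3.5}$$
with $\chi_0$ real. In particular, $\chi(\cdot,t)$ has at most four zeros per period, counted with multiplicity. Put
$$D(t)=\chi(\pi,t)=\det(M(t)-I).$$

Part i) of the next lemma, including the Perron–Frobenius argument, follows [6, Lemmas 2.2 and 2.3].

**Lemma 3.2.** *Let $|\psi|<\pi$.*

i) *$\chi(\psi,\cdot)$ has exactly two zeros in $[0,1]$, and they satisfy $0<t_1<t_2<1$. They are simple, analytic in $(\psi,e)$, and tend to $0$ as $|\psi|\to\pi$. The kernels of $\mathcal A_{t_1}$ and $\mathcal A_{t_2}$ are one-dimensional. For $0\le t\le1$, $\phi_\omega(\mathcal A_t)$ is the number of these zeros exceeding $t$.*

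ii) *We have*
$$\chi(\psi,t)=16\cos^4(\psi/2)\,(1-t/t_1)(1-t/t_2)\,G(t),\qquad G(0)=1.\tag{3.6}$$
*Both $G$ and $D(t)/t^3$ are positive and log-concave on $[0,1]$.*

iii) *For $0<t<1$,*
$$\frac{D'}D\le\frac4t+\frac2{1-t}+\frac{G'}G.\tag{3.7}$$

*Proof.* At $t=1$ we have $\beta=0$ and $\alpha_\pm\ge\frac12$, so $\mathcal A_1>0$ for all $\omega$. For any $\omega$, a vector $w\in\ker\mathcal A_{t_0}$ satisfies
$$(1-t_0)\int r_e\langle Vw,w\rangle=\langle\mathcal A_1w,w\rangle.\tag{3.8}$$
So all zeros $t_0$ of $\chi(\psi,\cdot)$ are real, and $\int r_e\langle Vw,w\rangle$ is definite on each kernel.

Consider the form $\Omega((\bar\omega M(t)-I)\cdot,\cdot)$. At $t_0$, its left and right kernels both equal $\ker(M(t_0)-\omega)$. By (3.4), its $t$-derivative on this space is the definite form just found. Hence the order of the zero equals $\dim\ker\mathcal A_{t_0}$.

Diagonalizing the compact operator $\mathcal A_1^{-1/2}r_eV\mathcal A_1^{-1/2}$ now shows that, for every real $t$, $\phi_\omega(\mathcal A_t)$ is the number of zeros strictly between $t$ and $1$.

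By (3.1) and $\det M(0)=1$, the matrix $M(0)$ is unipotent. So $\chi(\psi,0)=16\cos^4(\psi/2)$, and for $|\psi|<\pi$ there are two zeros in $(0,1)$. The only zero of $D$ in $[0,1]$ is a triple zero at $0$. This gives the limits as $|\psi|\to\pi$.

Suppose $t_1=t_2$. Then $\mathcal Q\ge0$ has a nonzero real null vector with some $u_k=0$. Here $\beta=\frac32(1-t)>0$. After the change $(u_k,v_k)\mapsto\mathrm{sgn}(k)(u_k,-v_k)$, the nonzero off-diagonal entries of (3.2) are negative and form a connected graph. The entrywise modulus of the vector is therefore also a null vector. Its vanishing entry then forces all entries to vanish, a contradiction. This proves i).

The function $\chi(\psi,\cdot)$ is entire of order at most $1/2$, since $t$ enters a second order equation only through a potential affine in $t$. Hadamard's theorem writes it as a product over its real zeros, which gives ii). The sign of $D$ follows from (3.6) at $t=1$ by letting $\psi\to\pi$.

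For iii), use $|\phi_\omega-\phi_1|\le2$. In any interval $(\tau,0)$, $D$ has at most one zero more than $G$. In any interval $(1,\tau)$, $G$ has at most two zeros more than $D$. In the sums $\sum(t-\tau_j)^{-1}$ over the zeros, the negative zeros therefore contribute at most $1/t$ to $D'/D-G'/G$. The zeros beyond $1$ contribute at most $2/(1-t)$, and the origin contributes $3/t$. ∎

**Lemma 3.3.** *We have $\chi(\psi,1)>6800$ for all $\psi$. In particular, $G(1)\ge400\,t_1t_2$. Moreover*
$$\lim_{t\to0}\frac{D(t)}{t^3}=\frac{12\pi^4b}{\eta^6}\Big[\Big(\frac{2b}{1+\eta}+4b-3\Big)^2-16s^2\Big],\tag{3.9}$$
$$\frac1{t_1}+\frac1{t_2}-G'(0)=\Theta\sec^2\frac\psi2,\qquad\Theta=\frac{3\pi^2}{\eta^5}\Big(b+e^2\big(2b-\tfrac32\big)\Big).\tag{3.10}$$

*Proof.* At $t=1$ the system decouples. Writing $u,v=\mathrm e^{\pm i\theta}p\varphi$ gives
$$\frac d{d\theta}(p^2\dot\varphi)=\alpha p\varphi,\qquad\alpha=\alpha_\pm\ge\tfrac12 .$$
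The monodromy in $(\varphi,p^2\dot\varphi)$ has positive entries. So there is a positive increasing Floquet solution, with multiplier $\mathrm e^\ell$ say. The function $F=p^2\dot\varphi/\varphi$ is periodic and satisfies $\dot F=\alpha p-F^2/p^2$. Therefore
$$\ell=\int\frac F{p^2}=\int\frac{\alpha p}F\ge\sqrt\alpha\int p^{-1/2}\ge\sqrt2\,\pi .$$
It follows that $\chi(\psi,1)=\prod_\pm(2\cosh\ell_\pm+2\cos\psi)\ge16\sinh^4(\pi/\sqrt2)>6800$.

At $t=0$ we use the classical solutions of the linearized Kepler problem (cf. [3, 12]):
$$w_1=(iep\sin\theta,\ p^2),\qquad w_2=(0,1),\qquad w_3=(p\cos\theta,\ i(1+p)\sin\theta),$$
$$w_4=(2i,0)-3w_1\int_0^\theta p^{-2}.$$
The first three are periodic, and $M(0)w_4=w_4-6\pi\eta^{-3}w_1$. Evaluation at $\theta=0$ gives
$$\Omega(w_1,w_j)=0\ \ (j\le3),\qquad\Omega(w_1,w_4)=-\eta^2,\qquad\Omega(w_2,w_2)=0,\qquad|\Omega(w_2,w_3)|=e .$$
Thus $\det\Omega(w_i,w_j)=e^2\eta^4$. Taking the determinant of $\Omega((M(t)-I)w_i,w_j)$ and using (3.4), we obtain
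$$\lim_{t\to0}\frac{D(t)}{t^3}=\frac{6\pi}{e^2\eta^5}\det\Big(\int r_e\langle Vw_i,w_j\rangle\Big)_{i,j\le3}.$$

Let $z_\pm=\sum_{k\ge1}\rho^k(\pm\eta k,1+\eta k)\mathrm e^{\pm ikE}$. From $\eta/q=\sum\rho^{|k|}\mathrm e^{ikE}$ one finds
$$w_1=\eta(z_++z_-+w_2),\qquad w_3=\frac\eta e(z_+-z_-).$$
This change of basis has determinant of modulus $2\eta^2/e$. The Gram matrix of $w_2,z_+,z_-$ is diagonal. By (3.3), its entries are $2\pi/\eta$ times
$$b\qquad\text{and}\qquad\frac{e^2}{4\eta}\Big(\frac{2b}{1+\eta}+4b-3\pm4s\Big).$$
This gives (3.9).

Next write $M'(0)=M(0)\Xi$. Then $\mathrm{tr}\,\Xi=0$, and $\Omega(\Xi w,\tilde w)=\int r_e\langle Vw,\tilde w\rangle$ by (3.4). Since $(M(0)-I)w=-6\pi\eta^{-5}\Omega(w,w_1)w_1$, we get
$$\mathrm{tr}M'(0)=-6\pi\eta^{-5}\int r_e\langle Vw_1,w_1\rangle=-4\Theta .$$
By (3.5) and $D'(0)=0$, $\partial_t\chi(\psi,0)=-16\Theta\cos^2(\psi/2)$. Comparison with (3.6) gives (3.10), a trace formula of the kind used in [3]. ∎

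By (2.3), the limit (3.9) is at least $D_*\eta^{-6}$, where
$$D_*=108\pi^4b(b+3)(b-1)\in(35500,\ 105300).$$
Log-concavity therefore yields
$$D(t)\ge t^3\,(D_*\eta^{-6})^{1-t}\,6800^{\,t},\qquad0\le t\le1.\tag{3.11}$$

**Lemma 3.4.** *Suppose that $0<t<1$ and that $\chi(\cdot,t)$ has four zeros $\psi_1\le\dots\le\psi_4$ in $(-\pi,\pi)$. Then $t<\eta/12$ and*
$$\chi(\psi,t)=16\prod_j\sin\frac{\psi-\psi_j}2,\qquad\sum_j\psi_j=0,\qquad D(t)=16\prod_j\cos\frac{\psi_j}2.\tag{3.12}$$
*This applies when $t$ is the value of $t_1$ at a maximum point $\psi_*$, or of $t_2$ at a local minimum point $\psi_*$. In these two cases:*

- *$\psi_1<\psi_2=\psi_3=\psi_*<\psi_4$ and $\{t_2\ge t\}=[\psi_1,\psi_4]$;*
- *one of $|\psi_1|,|\psi_4|$ exceeds $|\psi_*|$, and the other exceeds $3|\psi_*|$. In particular, $|\psi_*|<\pi/3$.*

*Proof.* Since $D(t)>0$, $\chi(\cdot,t)$ is a positive multiple of the product of sines. Comparing coefficients of $\mathrm e^{2i\psi}$ gives the factor $16$ and $\sum\psi_j\in4\pi\mathbb Z$. This proves (3.12).

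Thus $D(t)\le16$, and (3.11) gives $t<1/7$. A second use of (3.11) gives $16\ge28000\,t^3\eta^{-3}$, so $t<\eta/12$.

In the two special cases, $\chi(\cdot,t)$ vanishes at $\psi_*$ without changing sign. Also $t_2>t$ on both sides near $\psi_*$, and $t_2\to0$ at $\pm\pi$. So there is one more zero on each side, and there can be no others. The last assertion follows from $\sum\psi_j=0$. ∎

### 3.3 A ground state substitution

Let $|\delta|<\frac12$, $k_\pm=\frac12\pm\delta$, $X_k=\eta k$ and $Y_k=1+\eta k$. For a real sequence $(w_k)$ define $f_j^\pm,g_j^\pm$ by
$$w_{\pm k}=\rho^j\big(\pm X_kf^\pm_j,\ Y_kg^\pm_j\big),\qquad k=k_\pm+j,\quad j\ge0 .$$
Write $f_\pm=f_0^\pm$ and $g_\pm=g_0^\pm$, and set
$$\varpi=\eta^2k_+k_-,\qquad d=2\eta\delta,\qquad a_\pm=1\pm d-\varpi,\qquad a_0=1+\eta+\varpi .$$
Then $d^2+e^2=1-4\varpi$ and $a_+a_-=a_0^2-2\eta a_0$.

**Lemma 3.5.** *Let $R=R_0+W$, and write $W(x,y)$ for the quadratic form of $W$. Then*
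$$\mathcal Q(w)=\tfrac{1+\eta}2k_+k_-\,\big(\mathcal P_++\mathcal B_++\mathcal P_-+\mathcal B_-+2\Gamma\big),\tag{3.13}$$
*where*
$$\mathcal B_\pm=\varpi f_\pm^2-a_\pm g_\pm^2,\qquad\Gamma=\rho\,(a_0g_+g_--\varpi f_+f_-),$$
*and, omitting the superscripts $\pm$,*
$$k_+k_-\mathcal P_\pm=\sum_{j\ge0}\rho^{2j+2}k(k+1)\big[X_kX_{k+1}(f_{j+1}-f_j)^2+Y_kY_{k+1}(g_{j+1}-g_j)^2\big]+\sum_{j\ge0}\frac{2\rho^{2j}}{1+\eta}\,\mathcal S_j,$$
$$\mathcal S_j=2X_k^2Y_k(f_j-g_j)^2+W(\pm X_kf_j,\,Y_kg_j).$$

*Proof.* We have $e\rho=1-\eta$ and $e/\rho=1+\eta$. Using these, one checks that $z_k=\rho^k(X_k,Y_k)$ satisfies, for all real $k$,
$$(k^2-2\eta kZ+R_0)z_k=\tfrac e2k\big((k+1)z_{k+1}+(k-1)z_{k-1}\big).$$
For a real symmetric matrix $H$, and with entrywise products $zf$, Jacobi's identity reads
$$\langle H(zf),zf\rangle=\sum_iz_i(Hz)_if_i^2-\sum_{i<j}H_{ij}z_iz_j(f_i-f_j)^2 .$$
Apply it to the Kepler part of (3.2) on the half-line $k\ge k_+$. There $Hz$ is supported at $k_+$, where it comes from the missing neighbor, and this gives $\mathcal B_+$. The other half-line is treated in the same way after $(k,x)\mapsto(-k,-x)$. The term joining $-k_-$ to $k_+$ gives $2\Gamma$. ∎

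Put $N=N(e)=10b-3+e^2(2b-3)$. By (2.3),
$$2|s|\le2b-3\le N(0)/17.\tag{3.14}$$

**Corollary 3.6.** i) *We have $\phi_{-1}(\mathcal A(R_0+W,e))\ge2$ if*
$$(1+e^2)W_{11}+2(3+e^2)|W_{12}|+(9+e^2)W_{22}<\tfrac12\eta(1-e)^2.\tag{3.15}$$

ii) *For $|\delta|\le1/6$,*
$$t_2\ge\frac{\eta(1+e)^2}{2N}\exp\Big(-\frac{|\delta|}2-5\delta^2\Big).\tag{3.16}$$

*Proof.* Take $f_j^\pm=g_j^\pm=g_\pm$ for all $j$. Then
$$\tfrac2{1+\eta}\mathcal Q=k_+k_-\Big[\sum_\pm(\varpi-a_\pm)g_\pm^2+2eg_+g_-\Big]+\frac1\eta\sum_\pm\overline W_\pm\,g_\pm^2 .$$
Here $\overline W_\pm$ is the mean of $W(\pm X,1+X)$. By (3.3), $X$ has mean $\frac12\pm\eta\delta$ and variance $e^2/4$.

For $\delta=0$ the bracket is at most $-\frac12(1-e)^2(g_+^2+g_-^2)$, and $4\overline W_\pm$ is at most the left side of (3.15). This proves i).

For $g_+=-g_-=1$ the bracket is at most $-(1+e)^2$. With $W=tV$, (3.14) gives
$$\overline W_++\overline W_-=t\Big(\frac N2+2(2b-3)\eta^2\delta^2+8s\eta\delta\Big)\le\frac{tN}2\Big(1+\frac{8|\delta|+4\delta^2}{17}\Big).$$
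Also $4k_+k_-=1-4\delta^2\ge\exp(-\frac92\delta^2)$. So $\mathcal Q<0$ for positive $t$ below the right side of (3.16). ∎

### 3.4 The number of stable intervals

**Theorem 3.7.** *The function $t_2$ has at most one local minimum on $(-\pi,\pi)$, and none if $e\ge2/5$.*

*Proof.* Suppose there are two. By Lemma 3.4 their values differ, say $t<t'<1/12$. Let $\psi_j$ and $\psi_j'$ be the zeros at these two levels. The interval $[\psi'_1,\psi_4']$ lies in $(\psi_1,\psi_2)$ or in $(\psi_3,\psi_4)$. The two cases are symmetric, so assume the second. Since $\sum\psi_j'=0$, we have $\psi_3=-\epsilon<0$. Put
$$y_j=\psi_j'+\epsilon>0,\qquad \Pi=\frac{\chi(-\epsilon,t')}{\chi(-\epsilon,0)}.$$
Then $\sum y_j=4\epsilon$, and (3.12) gives
$$0<\Pi\le\frac{y_1y_2y_3y_4}{16\cos^4(\epsilon/2)} .$$
We estimate $\log(D(t')/D(t))$ from both sides.

**1) Lower bound.** The functional $\mathcal L(F)=F(4\epsilon)+3F(0)-\sum F(y_j)$ is nonnegative on convex functions on $[0,4\epsilon]$. Take $F(y)=-\log\cos\frac{y-\epsilon}2$. Lemma 3.4 gives $D(t)\le16\cos^3\frac\epsilon2\cos\frac{3\epsilon}2$, so $\log(D(t')/D(t))\ge\mathcal L(F)$.

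Now $F''=\frac14\sec^2\frac{y-\epsilon}2$ is a convex increasing function of $(y-\epsilon)^2$. Hence, for some $C\ge0$,
$$F''\ge\tfrac14\sec^2\tfrac\epsilon2+12C\,y(y-2\epsilon).$$
So $F-\frac18y^2\sec^2\frac\epsilon2-Cy^3(y-4\epsilon)$ is convex. Moreover
$$\mathcal L\big(y^3(y-4\epsilon)\big)=\sum y_j^3(4\epsilon-y_j)\ge0,\qquad\mathcal L(y^2)=2\sum_{i<j}y_iy_j\ge12\sqrt{y_1y_2y_3y_4}.$$
It follows that
$$\log\frac{D(t')}{D(t)}\ge6\sqrt\Pi.\tag{3.17}$$

**2) Upper bound.** Use (3.6) at $\psi=-\epsilon$, where $t_2=t$. With $L=t'/t$ and $L_1=t'/t_1>L$,
$$\Pi=(L_1-1)(L-1)G(t')\ge(L-1)^2G(t').$$
Log-concavity and Lemma 3.3 give
$$G(t')\ge(400t_1t)^{t'}=(20t')^{2t'}(LL_1)^{-t'}\ge0.98^2\,(LL_1)^{-1/2}.$$
Since $(x-1)/\sqrt x\ge\log x$ for $x\ge1$, we get $\sqrt\Pi\ge0.98\log L$.

Log-concavity also gives $\log G(t)\ge L^{-1}\log G(t')$. Integrate (3.7) over $[t,t']\subset(0,\frac1{12})$ and use $\log x\le\frac38x$:
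$$\log\frac{D(t')}{D(t)}\le4.2\log L+2\Big(1-\frac1L\Big)\log\sqrt{G(t')}\le\Big(\frac{4.2}{0.98}+\frac34\Big)\sqrt\Pi<5.1\sqrt\Pi .$$
This contradicts (3.17).

**3) The case $e\ge2/5$.** Suppose $t_2$ has a local minimum $t$ at $\psi_*=2\pi\delta$. Lemma 3.4 gives $t<1/12$, $|\delta|<1/6$ and $\sum\psi_j^2\ge12\psi_*^2$. Since $\cos(x/2)\le\exp(-x^2/8)$ for $|x|<\pi$,
$$D(t)\le16\exp(-59\delta^2).$$

On the other hand, (3.11) gives $D(t)\ge0.79D_*t^3\eta^{-11/2}$. By (3.14), $N^3\le(10b-3)^3\eta^{-1/2}$. Also
$$512\,b(b+3)(b-1)-(10b-3)^3=(2b-3)(596b-244b^2-9)\ge0 .$$
With (3.16), these give
$$D(t)\ge0.79\,\frac{108\pi^4}{4096}\,\frac{(1+e)^6}{1-e^2}\exp\big(-\tfrac32|\delta|-15\delta^2\big)\ge18\exp\big(-\tfrac32|\delta|-15\delta^2\big).$$
Thus $9/8\le\exp(\frac32|\delta|-44\delta^2)<1.02$, which is false. ∎

Let $T_1=\max t_1$. If $t_2$ has a local minimum, let $T_2$ be its value and $T_3$ the smaller of the two local maximum values. Otherwise put $T_2=T_3=1$.

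**Corollary 3.8.** *We have $T_1<T_2$. For $0<t<1$, $M(t)$ is linearly stable if and only if $t\in(0,T_1)\cup(T_2,T_3)$.*

*Proof.* By Lemma 3.2, $1$ is not an eigenvalue, and the eigenspaces on $\mathbb U$ are one-dimensional. So stability means that $\chi(\cdot,t)$ has four distinct zeros.

For $t<T_1$, each of $t_1,t_2$ takes the value $t$ twice, so the zeros are distinct and simple. At $t=T_1$ there is one double zero, on the graph of $t_1$, and two simple zeros. Hence no local minimum of $t_2$ has value at most $T_1$.

For $t>T_1$ all zeros come from $t_2$. By Theorem 3.7, $t_2$ takes the value $t$ at four points exactly when $T_2<t<T_3$. ∎

### 3.5 Dependence on the eccentricity

**Theorem 3.9.** *The function $T_1$ is real analytic on $0<e<1$, and $dT_1/de<0$.*

*Proof.* By Lemma 3.4, the maximum point of $t_1$ is unique and nondegenerate. So $T_1$ is analytic, and its derivative is $\partial_et_1$ at that point. There $|\delta|<1/6$ and $t<\eta/12$.

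Let $w$ be a real null vector at that point. By (3.8), $\partial_t\mathcal Q(w)>0$. It therefore suffices to prove $\partial_\eta\mathcal Q(w)<0$. We use Lemma 3.5 with $W=tV$.

**1) Positivity of $\mathcal P_\pm$.** At a fixed site put $x=Xf$, $y=Yg$ and $z=X(f-g)$. Then $x=z+(X/Y)y$ and $1/Y+X/Y=1$, so $x^2\le Yz^2+y^2$ by convexity. By (2.3), $V(\pm x,y)\ge\frac32(y^2-x^2)$. Hence
$$\mathcal S_j\ge\big(2-\tfrac32t\big)Yz^2,\tag{3.18}$$
and $\mathcal P_\pm\ge0$ for $0\le t\le1$. Testing the equation of any null vector against its two halves gives $\mathcal P_\pm+\mathcal B_\pm+\Gamma=0$. Thus
$$\varpi f_\pm^2\le a_\pm g_\pm^2-\Gamma.\tag{3.19}$$

**2) The sign of $\Gamma$.** First, $\Gamma\ne0$ for every nonzero null vector. Indeed, if $\Gamma=0$, then (3.19) gives
$$a_0|g_+g_-|=\varpi|f_+f_-|\le\sqrt{a_+a_-}\,|g_+g_-| .$$
So $g_+g_-=0$, say $g_+=0$. Then $f_+=0$ and $\mathcal P_+=0$, so $w_k=0$ for all $k>0$. The three-term recurrence gives $w=0$.

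Next, $\Gamma<0$ at $t_2$, because there $\mathcal Q\ge0$ and so $\mathcal P_++\mathcal B_+\ge0$.

Now let $s=\delta=0$. The form is invariant under exchanging the signs $\pm$. On the invariant vectors it is positive at $t=1$. At $t=0$ it has a negative direction there, by the proof of Corollary 3.6 i). So an invariant null vector exists for some $t\in(0,1)$. For this vector, (3.19) gives
$$\Gamma\le a_+g_+^2-\varpi f_+^2\le\Gamma/\rho .$$
Hence $\Gamma>0$, and this value of $t$ is $t_1$. The kernel at $t_1$ is a line depending continuously on $(s,\delta)$. Therefore $\Gamma>0$ at $t_1$ in all cases.

We now vary $\eta$ while keeping all $f_j^\pm,g_j^\pm$ fixed. The solution $w$ is analytic, so its coefficients decay exponentially, and this variation is a smooth curve in the form domain. Since $w$ is a null vector, the derivative of $\mathcal Q$ along the curve is $\partial_\eta\mathcal Q(w)$. Put $\mathcal D=\eta\partial_\eta-2$. As $\mathcal Q(w)=0$, it remains to prove
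$$\mathcal D\mathcal P_\pm\le0\qquad\text{and}\qquad\mathcal D(\mathcal B_++\mathcal B_-+2\Gamma)<0 .$$

**3) The half-lines.** We have $\eta\partial_\eta\log\rho=-\eta/e^2$. So $\mathcal D$ of each coefficient in the first sum of $\mathcal P_\pm$ is negative.

For the second sum, note that $by^2\pm sxy\ge\frac32y^2-\frac12|yz|\ge-z^2/24$. Hence
$$\mathcal D\mathcal S_j=2Xz^2-\frac{2t}Y(by^2\pm sxy)\le\Big(2X+\frac t{12}\Big)z^2 .$$
Put
$$\vartheta=-\eta\,\partial_\eta\log\frac{\rho^{2j}}{1+\eta}=\frac\eta{1+\eta}+\frac{2j\eta}{e^2}.$$
Then $t\le\vartheta/6$ and $X\le\frac45\vartheta Y$. For $j=0$ the latter follows from $k_\pm\le\frac23$. For $j\ge1$ it follows from $X\le\eta(j+1)$ and $\vartheta\ge\eta(2j+\frac12)$. With (3.18),
$$\mathcal D\mathcal S_j-\vartheta\mathcal S_j\le\vartheta Yz^2\Big(\frac85+\frac1{72}-2+\frac18\Big)\le0 .$$
Thus $\mathcal D\mathcal P_\pm\le0$.

**4) The central terms.** Multiply the two inequalities (3.19), substitute $\varpi f_+f_-=a_0g_+g_--\Gamma/\rho$, and divide by $\Gamma>0$. This gives
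$$a_+g_+^2+a_-g_-^2\le\frac{2a_0g_+g_-}\rho-\frac{2\eta\Gamma}{1-\eta}-\frac{2\eta a_0(g_+g_-)^2}\Gamma .$$
Since $(g_+g_-)^2/\Gamma\ge2g_+g_-/e-\Gamma/e^2$, we obtain
$$\frac{2\eta\varpi}{e^2}\Gamma\ge a_+g_+^2+a_-g_-^2-2\rho a_0g_+g_- .\tag{3.20}$$
Direct differentiation gives
$$\mathcal D(\mathcal B_++\mathcal B_-+2\Gamma)=(2+d)g_+^2+(2-d)g_-^2-2\rho(2+\eta)g_+g_--\frac{2\eta}{e^2}\Gamma .$$
By (3.20) and the Cauchy–Schwarz inequality,
$$\begin{aligned}-\varpi\,\mathcal D(\mathcal B_++\mathcal B_-+2\Gamma)&\ge(1-3\varpi)(g_+^2+g_-^2)+(1-\varpi)\big[d(g_+^2-g_-^2)-2eg_+g_-\big]\\&\ge\big[1-3\varpi-(1-\varpi)\sqrt{1-4\varpi}\,\big](g_+^2+g_-^2).\end{aligned}$$
The last bracket is positive, because $0<\varpi<\frac14$ and
$$(1-3\varpi)^2-(1-\varpi)^2(1-4\varpi)=4\varpi^3 .$$
Finally $g_\pm\ne0$ by (3.19), and the proof is complete. ∎

**Proposition 3.10.** *We have*
$$\tfrac43N\le\frac{\eta(1-e)^2}{T_1}\le2N+4(3+e^2)|s| .$$

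*Proof.* The upper bound follows from Corollary 3.6 i).

For the lower bound, work at the maximum point of $t_1$, where $|\delta|<1/6$. Put $\Sigma=1/t_1+1/t_2$. By log-concavity and Lemma 3.3,
$$G'(0)\ge\log G(1)\ge-2\log(\Sigma/40)\ge-\tfrac3{160}\Sigma .$$
So (3.10) gives $\Sigma\ge0.98\,\Theta\sec^2\pi\delta$.

Let $U_1=2N/(\eta(1-e)^2)$ and $U_2=2N/(\eta(1+e)^2)$. The inequality
$$b+e^2\big(2b-\tfrac32\big)\ge\tfrac2{17}(1+e^2)N$$
is affine in $b$ and holds at $b=\frac32$ and $b=2$. Hence $\Theta\ge\frac{3\pi^2}{34}(U_1+U_2)$.

By (3.16) and $\sec^2\pi\delta\ge\exp(\pi^2\delta^2)$, we have $1/t_2\le1.02\,U_2\sec^2\pi\delta$. Therefore
$$1/T_1\ge0.85(U_1+U_2)-1.02\,U_2\ge\tfrac23U_1 .\qquad∎$$

## 4 The Stable Masses of the $(1+n)$-gon ERE

### 4.1 The blocks $2\le l\le h$

Under the decreasing change of variable (2.4), the curves $t_1,t_2$ become $\mu_l^+,\mu_l^-$. The levels $T_1,T_2,T_3$ become $m_l^+,m_l^-,m_l^0$.

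**Proof of Theorem 1.2.** We have $4c_lN=\Lambda_l$ and $4c_l|s|=c_{l+1}-c_{l-1}$. Now apply Theorem 3.9 and Proposition 3.10. ∎

**Lemma 4.1** (cf. [6, Theorem 2.6]). *For $2\le l<h$ we have $m_l^+<m_{l+1}^+$.*

*Proof.* Let $m=m_{l+1}^+$. For some $\omega$, $\mathcal A(R_{l+1},e)$ is nonpositive on a plane. Take $w\ne0$ in this plane, and use the inner product of $L^2(r_e\,d\theta)$.

By (2.2), $\lambda\alpha_\pm>m/2$ and $0<\lambda\beta<3m/2$. Since $\mathcal A(I,e)\ge0$, it follows that $-6\,\mathrm{Re}\langle u,v\rangle>\|u\|^2+\|v\|^2$. With $\Delta_j=c_{j+1}-c_j$, we get
$$\begin{aligned}\lambda\langle(R_{l+1}-R_l)w,w\rangle&=\Delta_{l+1}\|u\|^2+\Delta_{l-1}\|v\|^2-6\Delta_l\,\mathrm{Re}\langle u,v\rangle\\&>(c_{l+2}-c_l)\|u\|^2+(c_{l+1}-c_{l-1})\|v\|^2\ge0 .\end{aligned}$$
So $\phi_\omega(\mathcal A(R_l,e))\ge2$, and Lemma 3.2 gives $m>m_l^+$. ∎

### 4.2 The block $l=1$

**Theorem 4.2.** *Let $n\ge7$, $0<e<1$ and $m>2Q_h$. If $M_h$ is linearly stable, then so is $M_1$.*

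*Proof.* By Lemma 3.4, $\lambda\eta>24c_h$. Hence $m>22c_h>7n$. Put
$$\varepsilon=\tfrac32\Big(m+\tfrac n2-\sqrt{m(m+n)}\Big),\qquad\text{so that}\qquad0<\varepsilon\le\frac{3n^2}{16m}<\frac{3n}{112}.$$
By (2.2) and Lemma 2.1, $R_1=R_0+W$ with
$$\lambda W(x,y)=\tfrac34(n-\kappa)x^2+\tfrac\kappa2xy+\nu\big(y^2-xy-\tfrac12x^2\big)+\varepsilon(y^2-x^2).\tag{4.1}$$

**1) The index at $\omega=-1$.** By (4.1), $\lambda$ times the left side of (3.15) is at most
$$1.22n+11.5\nu+e^2(0.75n+1.5\nu).$$
By Lemma 2.1 iii), this is at most $7c_h$, and at most $4.2c_h$ when $e<2/5$.

If $e<2/5$, then $\frac12\lambda\eta(1-e)^2>4.32c_h$. If $e\ge2/5$, then $m>m_h^+$ by Theorem 3.7 and Corollary 3.8. In that case (1.2) gives $\frac12\lambda\eta(1-e)^2>16c_h$. So (3.15) holds in both cases, and $\phi_{-1}\ge2$.

**2) Positivity at $\omega=1$.** Here $k\in\mathbb Z$, and (3.2) splits into the parts $k=0$, $k\ge1$ and $k\le-1$, as in [4]. The first part is positive, because $\mathrm{tr}R_1>0$ and
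$$\lambda^2\det R_1=3m\nu+\big(2c_1+\tfrac n2\big)(2c_1+c_2)>0 .$$
In particular $W_{22}>0$. The two half-lines differ only in the sign of $W_{12}$, which is not used below, so we treat $k\ge1$.

On $\ell^2(k\ge1)$, let $K$ be multiplication by $k$, let $q_+$ be the compression of $q$, and put $H=Kq_+K$. With $\xi_0=0$, Hardy's inequality gives
$$\langle q_+\xi,\xi\rangle=(1-e)\|\xi\|^2+\frac e2\sum_{k\ge0}|\xi_{k+1}-\xi_k|^2\ge\frac18\|K^{-1}\xi\|^2 .$$
So $H\ge\frac18$.

The operator $\eta H^{-1}K=\eta K^{-1}q_+^{-1}$ has entries $(\rho^{|k-j|}-\rho^{k+j})/k$. Its squared Hilbert–Schmidt norm is $\Phi(\eta)/\eta$, where
$$\Phi(\eta)=\sum_{k\ge1}\frac{1-\rho^{2k}(1+2\eta k)}{k^2}.$$
We have $\Phi(0+)=0$ and
$$\Phi'(\eta)=\frac{2\eta^2}{e^2}\sum_{k\ge1}\frac{\rho^{2k}}k+\frac{4\eta}{e^2}\sum_{k\ge1}\rho^{2k}\le\frac{2+\eta}{1+\eta}\le2 .$$
Hence $\|\eta H^{-1}K\|\le\sqrt2$.

Suppose $\mathcal Q(x,y)\le0$ for a nonzero pair of real sequences. Then $x\ne0$. After minimizing in $y$, we may assume
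$$(H+W_{22})y=(2\eta K-W_{12})x .$$
Since $|W_{12}|=|n/2-c_2|/(2\lambda)\le1/48$, we get $\|y\|\le(2\sqrt2+\frac16)\|x\|<3\|x\|$.

On the other hand, (2.2) gives $\alpha_\pm\ge\beta/3$. Since $\mathcal A(I,e)\ge0$,
$$0\ge\tfrac\beta3\big(\|x\|^2+\|y\|^2\big)+\beta\big(\|x\|^2-\|y\|^2\big),$$
that is, $\|y\|\ge\sqrt2\|x\|$.

These two bounds and (4.1) give
$$\lambda\sum_kW(x_k,y_k)\ge\tfrac34(n-3\kappa)\|x\|^2>0 .$$
The Kepler part of $\mathcal Q$ is nonnegative by (3.1). So $\mathcal Q(x,y)>0$, a contradiction.

**3) Conclusion.** Along each open half-circle from $1$ to $-1$, the index rises from $0$ to at least $2$. Each jump is bounded by the dimension of the corresponding eigenspace of $M_1$. So the eigenspaces on $\mathbb U$ span $\mathbb C^4$. ∎

## 5 Instability for Small Masses

Intervals of hyperbolicity for the single blocks were given in [1, Theorem 5.1]. Lemma 3.1 gives intervals that cover all the remaining masses.

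**Theorem 5.1.** *If $n\ge7$, $0<e<1$ and $0<m\le2Q_h$, then some $M_l$ has no eigenvalue on $\mathbb U$.*

*Proof.* Put $y=m/2$, so that $\lambda=2(y+c_1)$. We find a block satisfying Lemma 3.1, using (2.2) and Lemma 2.1.

**1)** Let $y<c_2/3$, and take $l=1$. Then $\alpha_\pm\le2$ and
$$\frac{\beta^2}{\alpha_+\alpha_-}=\frac{9y}{y+c_2}<\frac94 .$$

**2)** Let $c_2/3\le y\le Q_2$, and take $l=2$. Then $\alpha_-=\frac12$ and $\min(\alpha_+,2)\ge(y+c_2)/\lambda$. So it suffices that
$$4(Q_2-y)^2<(y+c_1)(y+c_2).$$
The worst case is $y=c_2/3$. There the condition reads $c_2^2-5c_1c_2+3c_1^2<0$, which holds because $2c_1<c_2<4c_1$.

**3)** Let $Q_2\le y\le Q_h$. For $2\le l\le h$ we have $|\beta|<\alpha_-\le\alpha_+$ on the interval
$$\frac{3Q_l-c_{l-1}}4<y<\frac{3Q_l+c_{l-1}}2 ,$$
which contains $Q_l$. The intervals for $l$ and $l+1$ overlap if $3c_{l+1}+3c_1<7c_l+2c_{l-1}$.

For $l=2$ this follows from $c_3<3c_2-3c_1$ and $c_2<4c_1$. For $l\ge3$ it follows from $c_{l+1}<2c_l-c_{l-1}+2c_1$ and $c_l+5c_{l-1}>12c_1$. So the intervals cover $[Q_2,Q_h]$. ∎

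**Proof of Theorem 1.1.** Part i) is Theorem 3.7. Part iii) follows from Corollary 3.8 and Lemma 4.1.

For ii), first let $m\le2Q_h$. Then (1.1) fails because $m_h^0\ge2Q_h$, and the ERE is unstable by Theorem 5.1. Now let $m>2Q_h$. By Corollary 3.8, (1.1) holds exactly when $M_2,\dots,M_h$ are all linearly stable. In that case $M_1$ is linearly stable by Theorem 4.2. ∎

**Proof of Corollary 1.3.** For $l=h$ the hypothesis says $t<\frac45\cdot\frac1{2N(0)}$. Suppose this block has a window at some $e$. Then $e<2/5$, so $\eta(1+e)^2\ge1+e\ge N(e)/N(0)$. By Lemma 3.4 and (3.16),
$$T_2\ge\frac{\exp(-2/9)}{2N(0)}>t .$$
So $m$ never lies in a window of $M_h$, and the ERE is linearly stable exactly when $m>m_h^+(e)$.

By (1.2) and (3.14), $m_h^+(0+)+2c_1\le\frac{20}{17}\Lambda_h(0)<m+2c_1$, while $m_h^+(e)\to\infty$ as $e\to1$. By Theorem 1.2, $m_h^+$ is continuous and strictly increasing. So the equation $m_h^+(e)=m$ has a unique solution $e_*(m)$, and it has the stated property. ∎
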